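\documentclass[twoside,11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\newtheorem{Exa}{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\DD}{\mathbb D}

\begin{document}

\title[The Minkowski formula for periodic CMC surfaces]{A Short Proof of the Minkowski Formula for Periodic Constant Mean Curvature Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Heller, Heller and Traizet which expresses the volume enclosed by a periodic constant mean curvature surface $\Sigma$ through its area, a Wess--Zumino--Witten term, and the curvature $K$ of its associated family of flat connections. The formula is Stokes' theorem for a single $2$-form on $[0,1]\times\Sigma$: the two ends contribute the area and $K$, and the interior contributes the volume terms. The argument covers lattices of every rank and yields the gauge invariance of $K$ as a by-product.
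\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a closed surface $f\colon\Sigma\to\R^3$ of constant mean curvature (CMC) $H$, the area determines the enclosed volume through Minkowski's formula
\begin{equation}\label{eq:classical}
\cA(f)=3H\,\cV(f).
\end{equation}
The usual proof integrates the Laplacian of $|f|^2$. This function is not available for a periodic surface $f\colon\Sigma\to\R^3/\Gamma$, where $\Gamma$ is a lattice of translations, and \eqref{eq:classical} already fails for the round cylinder.

The missing terms can be described by gauge theory. A CMC surface with $H=1$ carries an associated family of flat connections $\nabla^\lambda$ with $\nabla^1=d$; see \cite{Hi,Bo}. Put $\lambda=e^{i\tau}$ and gauge this family to a family $D(\tau)$ whose first derivative $D'$ at $\tau=0$ is a harmonic $1$-form. L.~Heller, S.~Heller and M.~Traizet introduced the curvature
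\[
K=\frac{i}{2\pi}\int_\Sigma\tr(D'\wedge D'')
\]
and proved \cite[Theorem~2]{HHT} that
\begin{equation}\label{eq:intro}
K=-\frac{i}{2\pi}\cA(f)+\frac{3i}{2\pi}\cV(f)-\frac{3i}{2\pi}\cV_\Sigma(\rho).
\end{equation}
Here the Wess--Zumino--Witten (WZW) term $\cV_\Sigma(\rho)$ is the volume enclosed by a harmonic map with the same periods $\rho$ as $f$. It drops out if $\Gamma$ has rank at most two. In \cite{HHT} this formula is the basis for the numerical study of the isoperimetric problem in $\mathbb T^2\times\R$, which we do not revisit.

The proof in \cite{HHT}, which is the only one known to us, combines three computations. The gauged family is expanded to second order (equation~(3.1) there), the volume is expanded into four integrals along the Hodge decomposition of $df$ (Lemma~3), and the area is compared with the energy of the harmonic part of $df$ (Lemma~5). The resulting cubic terms are then matched. A further second-order expansion shows that $K$ does not depend on the gauge (Theorem~1).

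We show that none of these computations is needed. On a manifold of any dimension, a family of flat connections through $d$ satisfies
\begin{equation}\label{eq:key-intro}
d\tr(\nabla'\wedge\nabla'')=2\tr(\nabla'\wedge\nabla'\wedge\nabla').
\end{equation}
We integrate this identity over $[0,1]\times\Sigma$, switching on the harmonic gauge along the interval. At one end, $\tr(\nabla'\wedge\nabla'')$ is minus the area form of $f$. At the other end it is the integrand of $K$, so $D''$ never has to be computed. The right-hand side of \eqref{eq:key-intro} measures the volume swept out between $f$ and the harmonic map. This is \eqref{eq:intro}.

The tools come from classical Chern--Simons theory \cite{RSW,Freed}. Identity \eqref{eq:key-intro} is the leading Taylor coefficient of the identity which Hitchin uses in \cite[Section~3]{Hi2} to differentiate the Wess--Zumino term. Spreading a gauge transformation over a cylinder is also a standard device; compare \cite[Section~4]{Hi2}. Hitchin's work and its extension \cite{HHTS3} express the volume enclosed by a minimal or CMC surface in $\mathbb S^3$ through a holonomy of the Chern--Simons line bundle. The statement \eqref{eq:intro} and the definitions of $K$ and $\cV_\Sigma(\rho)$ are due to \cite{HHT}. Our contribution is the derivation of \eqref{eq:intro} from \eqref{eq:key-intro}, which relies on no result of these papers.

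Section~\ref{sec:setup} fixes the conventions and defines the associated family, the enclosed volume and the WZW term. Section~\ref{sec:stokes} contains the proof and some consequences.

\section{Periodic CMC surfaces and their enclosed volume}\label{sec:setup}

We use the normalizations of \cite{HHT}. Thus $\R^3=\su$, with inner product $\langle u,v\rangle=-\frac12\tr(uv)$ and vector product $u\times v=\frac12[u,v]$. Wedge products of matrix-valued forms use matrix multiplication, and $\omega^3=\omega\wedge\omega\wedge\omega$. For an $\su$-valued $1$-form $\omega$,
\begin{equation}\label{eq:det}
\tr(\omega^3)(X_1,X_2,X_3)=3\tr\bigl([\omega X_1,\omega X_2]\,\omega X_3\bigr)
=-12\det(\omega X_1,\omega X_2,\omega X_3).
\end{equation}

\subsection{The associated family and the area}

Let $\Gamma\subset\su$ be a lattice of rank $0$, $1$, $2$ or $3$, let $\Sigma$ be a closed connected Riemann surface, and let $f\colon\Sigma\to\su/\Gamma$ be a conformal immersion with $H=1$. The sign of $H$ is such that the unit sphere with its outward normal has $H=1$. In a holomorphic coordinate $z=x+iy$ this means $f_{xx}+f_{yy}=-2f_x\times f_y$. With the convention $*dz=i\,dz$ we have $*df=f_y\,dx-f_x\,dy$, and the CMC equation reads
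\begin{equation}\label{eq:cmc}
d{*df}=df\wedge df.
\end{equation}

Let $\Phi$ and $\Phi^*$ be the $(1,0)$- and $(0,1)$-parts of $\frac i2df$, so that $\Phi-\Phi^*=\frac12{*df}$. The \emph{associated family} of $f$ is
\[
\nabla^\lambda=d+(\lambda^{-1}-1)\Phi-(\lambda-1)\Phi^*.
\]
We only need its restriction to the unit circle,
\begin{equation}\label{eq:family}
\nabla(\tau):=\nabla^{e^{i\tau}}=d+\frac{\sin\tau}{2}\,df+\frac{\cos\tau-1}{2}\,{*df}.
\end{equation}
Throughout, primes denote derivatives with respect to $\tau$ at $\tau=0$.

\begin{Pro}\label{pro:family}
The connections \eqref{eq:family} are flat, and
\[
\nabla(0)=d,\qquad \nabla'=\tfrac12df,\qquad
\int_\Sigma\tr(\nabla'\wedge\nabla'')=-\cA(f).
\]
\end{Pro}

\begin{proof}
Flatness is classical, and we recall the verification. Put $p=\frac12\sin\tau$ and $q=\frac12(\cos\tau-1)$, so that $p^2+q^2=-q$. The connection form is $\alpha=(pf_x+qf_y)\,dx+(pf_y-qf_x)\,dy$, and \eqref{eq:cmc} gives
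\[
d\alpha+\alpha\wedge\alpha=q\,d{*df}+(p^2+q^2)\,df\wedge df=0.
\]
From \eqref{eq:family} we read off $\nabla(0)=d$, $\nabla'=\frac12df$ and $\nabla''=-\frac12{*df}$. Hence
\[
\tr(\nabla'\wedge\nabla'')=\tfrac14\tr(f_x^2+f_y^2)\,dx\wedge dy
=-\tfrac12\bigl(|f_x|^2+|f_y|^2\bigr)\,dx\wedge dy,
\]
which is minus the area form because $f$ is conformal.
\end{proof}

\subsection{Definition of the enclosed volume and the WZW term}

Let $\rho\colon H_1(\Sigma,\Z)\to\Gamma$ be the period map of $df$, and let $\psi$ be the harmonic $1$-form with these periods. Then
\[
df=\psi+d\xi
\]
for a smooth map $\xi\colon\Sigma\to\su$, unique up to a constant. A \emph{filling} of $f$ consists of a compact oriented $3$-manifold $B$ with $\partial B=\Sigma$ and smooth extensions $\hat f\colon B\to\su/\Gamma$ of $f$ and $\hat\xi\colon B\to\su$ of $\xi$. The closed form $\hat\psi:=d\hat f-d\hat\xi$ then extends $\psi$. The \emph{enclosed volume} and the \emph{WZW term} are
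\begin{equation}\label{eq:volumes}
\cV(f)=\int_B\hat f^*\!\det=-\frac1{12}\int_B\tr\bigl((d\hat f)^3\bigr),
\qquad
\cV_\Sigma(\rho)=-\frac1{12}\int_B\tr(\hat\psi^3).
\end{equation}
If $\Gamma$ has rank $3$, a change of filling can shift these numbers by a multiple of $\vol(\su/\Gamma)$. As in \cite{HHT}, both are computed from the same filling. We will see in Corollary~\ref{cor:invariance} that their difference is then independent of it.

\begin{Rem}
Fillings always exist, for the reason given in \cite[Lemma~1]{HHT}. By \eqref{eq:cmc}, every constant $2$-form on $\su/\Gamma$ pulls back to an exact form on $\Sigma$. Since $H_2(\su/\Gamma,\Z)$ is torsion-free, it follows that $f_*[\Sigma]=0$. For every CW complex $X$, the natural map from the oriented bordism group $\Omega_2(X)$ to $H_2(X,\Z)$ is an isomorphism \cite{CF}, so $B$ and $\hat f$ exist. The map $\xi$ extends by means of a cutoff function.
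\end{Rem}

\section{Derivation of the Minkowski formula from Stokes' theorem}\label{sec:stokes}

\subsection{Families of flat connections and the curvature $K$}

Let $M$ be a manifold, possibly with boundary. By a \emph{flat family} on $M$ we mean a smooth family of flat connections $\nabla(\tau)=d+\alpha(\tau)$ on the trivial bundle $M\times\C^2$, defined for small real $\tau$, with $\alpha(0)=0$.

\begin{Lem}\label{lem:key}
Every flat family satisfies $d\tr(\nabla'\wedge\nabla'')=2\tr\bigl((\nabla')^3\bigr)$.
\end{Lem}

\begin{proof}
Differentiating $d\alpha+\alpha\wedge\alpha=0$ once and twice at $\tau=0$ gives $d\alpha'=0$ and $d\alpha''=-2\alpha'\wedge\alpha'$. Therefore
\[
d\tr(\alpha'\wedge\alpha'')=-\tr(\alpha'\wedge d\alpha'')=2\tr\bigl((\alpha')^3\bigr).\qedhere
\]
\end{proof}

A \emph{gauge} is a smooth family of maps $g(\tau)\colon M\to\mathrm{GL}(2,\C)$ with $g(0)=\Id$. It transforms a flat family into the flat family $\nabla.g=d+g^{-1}\alpha g+g^{-1}dg$, whose first derivative is
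\begin{equation}\label{eq:first-order}
(\nabla.g)'=\nabla'+dg'.
\end{equation}
The condition $g(0)=\Id$ is only a normalization. If $\nabla.g$ is to equal $d$ at $\tau=0$, then $g(0)$ must be locally constant, and a constant conjugation affects neither traces nor harmonicity.

Now let $\nabla$ be the family \eqref{eq:family}. An $\mathrm{SL}(2,\C)$-valued gauge $g$ on $\Sigma$ is called \emph{harmonic} if $D=\nabla.g$ has harmonic derivative $D'$. By \eqref{eq:first-order} we have $2D'=\psi+d(\xi+2g')$. An exact harmonic form on $\Sigma$ vanishes, so $g$ is harmonic if and only if
\begin{equation}\label{eq:harmonic}
g'=-\tfrac12(\xi+C)\qquad\text{for a constant } C\in\mathfrak{sl}(2,\C).
\end{equation}
For instance, $g=\exp(-\frac\tau2\xi)$ is a harmonic gauge. Given any harmonic gauge, the \emph{curvature} of the associated family is
\[
K=\frac{i}{2\pi}\int_\Sigma\tr(D'\wedge D'').
\]
We do not assume that this number is independent of $g$.

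\subsection{The proof of the formula}

\begin{The}[Heller--Heller--Traizet]\label{thm:main}
Let $f\colon\Sigma\to\su/\Gamma$ be a compact CMC surface with $H=1$, where $\Gamma$ is a lattice of any rank. For every harmonic gauge and every filling,
\begin{equation}\label{eq:main}
K=-\frac{i}{2\pi}\cA(f)+\frac{3i}{2\pi}\cV(f)-\frac{3i}{2\pi}\cV_\Sigma(\rho).
\end{equation}
If $\Gamma$ has rank at most $2$, then
\begin{equation}\label{eq:rank2}
K=-\frac{i}{2\pi}\cA(f)+\frac{3i}{2\pi}\cV(f).
\end{equation}
\end{The}

\begin{proof}
Let $g$ be the harmonic gauge and $D=\nabla.g$. Pull $\nabla$ back to $Z=[0,1]\times\Sigma$, with the product orientation and coordinate $s\in[0,1]$, and set
\[
\DD=\nabla.G,\qquad G(\tau)=(1-s)\Id+s\,g(\tau).
\]
Since $G(0)=\Id$ and $Z$ is compact, $G(\tau)$ is invertible for small $\tau$. The gauge action is taken on $Z$, so that $dG$ includes the derivative in $s$. Thus $\DD$ is a flat family on the $3$-manifold $Z$. It restricts to $\nabla$ at $s=0$ and to $D$ at $s=1$.

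By \eqref{eq:first-order} and \eqref{eq:harmonic}, $2\DD'=df+2\,d(sg')$ is the restriction to $Z$ of the closed $1$-form
\[
\omega=d\hat f-d\bigl(s(\hat\xi+C)\bigr)\qquad\text{on }[0,1]\times B.
\]
Proposition~\ref{pro:family}, Stokes' theorem and Lemma~\ref{lem:key} therefore give
\begin{equation}\label{eq:stokes1}
\int_\Sigma\tr(D'\wedge D'')+\cA(f)
=\int_{\partial Z}\tr(\DD'\wedge\DD'')
=\frac14\int_Z\tr(\omega^3).
\end{equation}
The form $\omega$ restricts to $d\hat f$ on $\{0\}\times B$ and to $\hat\psi$ on $\{1\}\times B$. Since $\tr(\omega^3)$ is closed, its integral over $\partial([0,1]\times B)=\{1\}\times B-\{0\}\times B-Z$ vanishes. By \eqref{eq:volumes}, this says
\begin{equation}\label{eq:stokes2}
\frac14\int_Z\tr(\omega^3)
=\frac14\int_B\tr(\hat\psi^3)-\frac14\int_B\tr\bigl((d\hat f)^3\bigr)
=3\cV(f)-3\cV_\Sigma(\rho).
\end{equation}
Combining \eqref{eq:stokes1} with \eqref{eq:stokes2} and multiplying by $\frac{i}{2\pi}$ proves \eqref{eq:main}.

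If $\Gamma$ has rank at most $2$, let $n$ be a unit vector orthogonal to $\Gamma$. Then $\langle\hat f,n\rangle$ is a well-defined function on $B$. The harmonic form $\langle\psi,n\rangle=d\langle f-\xi,n\rangle$ is exact, hence zero, so $\langle f-\xi,n\rangle$ is a constant $c$. No term of \eqref{eq:rank2} involves $\hat\xi$, and we may choose this extension with $\langle\hat\xi,n\rangle=\langle\hat f,n\rangle-c$. Then $\hat\psi$ takes values in the plane $n^\perp$, and $\cV_\Sigma(\rho)=0$ by \eqref{eq:det}. Thus \eqref{eq:main} gives \eqref{eq:rank2}.
\end{proof}

\subsection{Gauge invariance and further consequences}

Since the theorem holds for all choices, the well-posedness of its terms needs no separate computation.

\begin{Cor}\label{cor:invariance}
The curvature $K$ does not depend on the harmonic gauge, and it is unchanged when the associated family is replaced by a gauge equivalent flat $\mathrm{SL}(2,\C)$-family. The real number $\cV(f)-\cV_\Sigma(\rho)$ does not depend on the filling, and neither does $\cV(f)$ if $\Gamma$ has rank at most $2$.
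\end{Cor}

\begin{proof}
The left-hand sides of \eqref{eq:main} and \eqref{eq:rank2} do not involve the filling, and the right-hand sides do not involve the gauge. If $g$ is a harmonic gauge for $\nabla.h$, then $hg$ is a harmonic gauge for $\nabla$ and produces the same family $D$.
\end{proof}

The classical formula is recovered as in \cite{HHT}.

\begin{Cor}
A closed CMC surface in $\R^3$ satisfies $\cA(f)=3H\,\cV(f)$.
\end{Cor}

\begin{proof}
A closed surface in $\R^3$ is not minimal, so we may scale and orient it to have $H=1$. For $\Gamma=0$ we have $D'=\frac12\psi=0$. Hence $K=0$ in \eqref{eq:rank2}.
\end{proof}

\begin{Rem}
In the proof of \eqref{eq:main}, harmonicity served only to identify the integral over $\{1\}\times B$ with the WZW term. Let $g$ be an arbitrary gauge, let $\hat\zeta$ be any extension of $-2g'$ to $B$, and take $\omega=d\hat f-d(s\hat\zeta)$. The same proof shows that $D=\nabla.g$ satisfies
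\[
\int_\Sigma\tr(D'\wedge D'')-\frac14\int_B\tr\bigl((d\hat f-d\hat\zeta)^3\bigr)=3\cV(f)-\cA(f).
\]
So the defect in Minkowski's formula can be computed in any gauge.
\end{Rem}

\begin{Exa}
Let $f$ be the round cylinder of radius $\frac12$, divided by a translation of length $\ell$ along its axis. The harmonic map $f-\xi$ is the projection to the axis, and the homotopy $f-s\xi$ in the proof sweeps out the solid cylinder. We have $\cA(f)=\pi\ell$ and $\cV(f)=\frac14\pi\ell$, so \eqref{eq:rank2} gives $K=-\frac i8\ell$. For $\ell=\frac h2$ this is the value $-\frac{i}{16}h$ found in \cite[Example~2]{HHT} by diagonalizing the associated family.
\end{Exa}

\end{document}
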